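\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\mathcal{D}_{KL}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bw}{\bm{w}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bphi}{\bm{\phi}}

\title{The learning curve of the perceptron up to the whole hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replica theory of the Teacher-Student perceptron is known to be correct when the number $P$ of examples is proportional to the dimension $N$. For inputs uniform on $\{\pm1\}^N$, we compute rigorously the quenched entropy for every $P$ with $P/N\to\infty$, and the leading term of the generalization error up to $P$ of order $2^N$. The Gibbs and Bayes errors follow the laws $0.625\,N/P$ and $0.442\,N/P$ as long as $P=o(2^N)$, and then leave them along an explicit curve. When the training set is the whole hypercube, the entropy gives the typical probability of a random Boolean threshold function. A fraction of about $0.44^N$ of these functions carries almost all the weight.
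\end{abstract}

\section{Introduction}

The lecture notes of Decelle~\cite{Decelle} use the replica method to obtain the entropy and the generalization error of a perceptron trained on $P=\alpha N$ binary examples labelled by a teacher, with $\alpha$ fixed. The purpose of this paper is to continue this learning curve, with proofs, to superlinear, polynomial and exponential numbers of examples. The main text states the result and derives it from two propositions, which are proved in the appendix.

\section{Why go beyond the proportional regime?}

The Teacher-Student problem goes back to Gardner and Derrida~\cite{GD}. Its replica solution gives an error $0.625/\alpha$ at large $\alpha$ for a typical student~\cite{GT,EVB}, and Opper and Haussler found $0.442/\alpha$ for the optimal predictor~\cite{OH}. Proofs came later. Shcherbina and Tirozzi established Gardner's formula for the storage problem~\cite{ST}, a line of work which is still active~\cite{CCM}. Barbier, Krzakala, Macris, Miolane and Zdeborov\'a proved the Teacher-Student formula for a large class of models with independent inputs~\cite{BKMMZ}. This is the closest earlier result, and it requires $P/N$ to have a finite limit. For general $P$, learning theory gives an upper bound of order $N/P$~\cite{HKS} and, for inputs on the sphere, a lower bound of the same order~\cite{Long}. To my knowledge, the constant for binary inputs was not established even at $P=N^2$.

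At the other end of the curve, the student has seen the whole hypercube and its version space is the set of weights computing one Boolean threshold function. The number of these functions was determined up to a factor $e^{O(N)}$ by Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, and asymptotically by Xie~\cite{Xie}. Random weights do not produce them with equal probabilities~\cite{Mingard}, and the probability of a typical one seems not to have been computed. In the proportional regime, the corresponding gap between the most numerous cells and the cells carrying the volume was studied with replicas~\cite{WE}.

The usual proofs rely on the independence of the examples, and this is lost along the way. A version space is shaped by the examples closest to the teacher's hyperplane. On the whole hypercube, these are a deterministic function of the teacher: they are the best solutions of a number partitioning problem. Any fixed number of them behave independently, by the local random energy theorem~\cite{BCMN,BK}. Here we need to control a number of them proportional to $N$.

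\section{Basic aspects of the Teacher-Student problem}

The teacher is $\bw\sim\mathcal N(0,I_N)$, so that its direction is uniform. It gives the label $\sgn(\bw\cdot\bx)$ to each of $P$ inputs drawn independently and uniformly from $\{\pm1\}^N$. The version space is the set of unit vectors that reproduce all these labels. Its normalized volume $\Omega$ is also the probability of the labels given the inputs.

The Gibbs student is uniform in the version space, and the Bayes predictor follows the majority vote of the version space. We write $\epsilon_G$ and $\epsilon_B$ for their probabilities of error on an independent uniform input, averaged over the teacher and the training set. No predictor has a mean error below $\epsilon_B$.

The inputs $\bx$ and $-\bx$ carry the same information. The number of such pairs, and the typical number of them present in the training set, are
\[
K=2^{N-1},\qquad M=K\,(1-e^{-P/K}).
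\]
We allow $P=\infty$, meaning that the whole hypercube is labelled. Let $\Phi$ be the standard Gaussian distribution function and $h(p)=-p\log p-(1-p)\log(1-p)$. For a function $f$ on $[0,1]$ we set
\[
J_f=\int_{\mathbb R} f(\Phi(t))\,\frac{dt}{\sqrt{2\pi}},\qquad J=J_h\approx0.721 .
\]
For $f_G(p)=2p(1-p)$ and $f_B(p)=\min(p,1-p)$ the integrals equal $\sqrt2/\pi$ and $1/\pi$. The classical constants are $\sqrt2/(\pi J)\approx0.625$ and $1/(\pi J)\approx0.442$. All limits are taken as $N\to\infty$, and $c,C$ denote positive constants independent of $N$.

\section{Perceptron: Computing the learning curve}

We answer two questions.
\begin{itemize}
\item What is the volume of the version space when $P$ is much larger than $N$?
\item How far do the $1/P$ laws hold, and what replaces them?
\end{itemize}

\begin{theorem}\label{thm:main}
For every sequence $P=P(N)\le\infty$ with $P/N\to\infty$,
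\begin{equation}\label{eq:entropy}
\E\left|\log\Omega+(N-1)\log\frac{J\sqrt e\,M}{N}\right|=o(N),
\end{equation}
and
\begin{equation}\label{eq:errors}
\epsilon_G=\frac NM\left(\frac{\sqrt2}{\pi J}\,e^{-P/K}+o(1)\right),\qquad
\epsilon_B=\frac NM\left(\frac{1}{\pi J}\,e^{-P/K}+o(1)\right).
\end{equation}
\end{theorem}

In particular, for $N\ll P=O(2^N)$,
\[
\epsilon_G\sim\sqrt2\,\epsilon_B\sim\frac{\sqrt2}{\pi J}\,\frac{N}{K(e^{P/K}-1)} .
\]
The replica entropy of~\cite{Decelle} behaves as $-N\log(J\sqrt e\,\alpha)$ at large $\alpha$. Eq.~\eqref{eq:entropy} shows that it needs two corrections. The number $P$ must be replaced by $M$. The prefactor $N$ must be replaced by $N-1$, which changes the entropy by an extensive amount when $P$ is exponential.

The main steps of the proof are the following.
\begin{enumerate}
\item We give the student a noisy copy of the teacher, which makes the posterior strongly log-concave.
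\item We show that the field on an unseen input is then Gaussian. To do so, we approximate posterior samples by polynomials of bounded degree in the examples. Such polynomials do not detect the dependence between the vertices close to a hyperplane.
\item We compute the entropy by trading examples for precision of the copy.
\item We remove the copy, using a bound on the posterior variance valid at all scales.
\end{enumerate}

\subsection{A noisy copy of the teacher}

Let $X=(\bx_1,\dots,\bx_K)$ contain one vertex of each opposite pair, with uniformly random order and signs. Put $\ba_j=\bx_j/\sqrt N$ and $y_j=\sgn(\bw\cdot\ba_j)$. We first take as training set the first $m$ entries of this list, with volume $\Omega_m=\PP(y_{\le m}\mid X)$.

For $0<s\le1$ write
\[
\bw=\bw_0+s\,\bxi,\qquad \bw_0\sim\mathcal N(0,(1-s^2)I),\qquad \bxi\sim\gamma=\mathcal N(0,I),
\]
with $\bw_0$, $\bxi$ and $X$ independent, and reveal $\bw_0$. With $t_j=\bw_0\cdot\ba_j/s$, the labels are $y_j=\sgn(t_j+\ba_j\cdot\bxi)$. The posterior law of $\bxi$ is
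\[
\pi_m(d\bu)=\frac1{Z_m}\prod_{j\le m}\bm1\{z_j(\bu)>0\}\,\gamma(d\bu),\qquad z_j(\bu)=y_j(t_j+\ba_j\cdot\bu),
\]
where $Z_m=\PP(y_{\le m}\mid X,\bw_0)$. Replacing $\bxi$ by a sample of $\pi_m$ does not change its joint law with the observations; this is the Nishimori identity. The covariance $\Sigma$ of $\pi_m$ satisfies $\Sigma\preceq I$ by the Brascamp--Lieb inequality~\cite{BL}. We define
\[
V_m(s)=\E\tr\Sigma,\qquad p_m=\PP(y_{m+1}=1\mid X,\bw_0,y_{\le m}),\qquad \mathcal F_m=\sigma(\bw_0,\bx_{\le m},y_{\le m}).
\]
Since $\E[p_m\mid X,\bw_0]=\Phi(t_{m+1})$, Jensen's inequality gives, for concave $f\ge0$ and $s\le1/2$,
\begin{equation}\label{eq:crude}
\E f(p_m)\le\E f(\Phi(t_{m+1}))\le2sJ_f .
\end{equation}

\begin{proposition}[Field on an unseen input]\label{prop:cavity}
Fix $B>0$ and a continuous $f$ with $|f|\le Bh$. Along every sequence with $s\to0$, $sm\le BN$ and $s(K-m)\ge N/B$,
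\[
\E\Big|\,\E[f(p_m)\mid\mathcal F_m]-J_f\,s\sqrt{V_m(s)/N}\,\Big|=o(s).
\]
\end{proposition}

\begin{proposition}[Posterior variance]\label{prop:var}
Uniformly in $N\le m\le K$ and $N/m\le s\le1$, with an absolute constant $C$,
\[
V_m(s)\le1+o(1)+CN\,(sm/N)^{-1/4}.
\]
\end{proposition}

The term $1$ comes from the length of the teacher, about which the labels say nothing. Its exact value matters, because it will be integrated over a range of $\log s$ that can be of order $N$. Since Proposition~\ref{prop:cavity} holds along every sequence, its error is uniform in the parameters.

\subsection{The entropy}

Let $m=\alpha N\le K$ with $\alpha\to\infty$.

\paragraph{With the copy ---}
We use a discrete form of the adaptive interpolation of Barbier and Macris~\cite{BM}. Put $\lambda=s^{-2}$ and
\[
I_k(\lambda)=I(\bw;\bw_0,y_{\le k}\mid X)=\tfrac N2\log\lambda-\E\log Z_k,\qquad v_k(\lambda)=s^2V_k(s)/N\le1/\lambda .
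\]
The copy is a Gaussian channel with signal-to-noise ratio $\lambda-1$. For such a channel, the first two derivatives of the mutual information are $\frac12\E\tr\Gamma$ and $-\frac12\E\tr\Gamma^2$, where $\Gamma=s^2\Sigma$ is the posterior covariance of $\bw$~\cite{GSV,PP}. Together with the chain rule, this gives
\begin{equation}\label{eq:immse}
I_{k+1}-I_k=\E h(p_k),\qquad I_k'=\tfrac N2v_k,\qquad-\lambda^{-2}\le v_k'\le0 .
\end{equation}

Fix $b,B>0$. For $r_0,\dots,r_{m-1}\in(0,B]$ with average $\bar r$, define
\[
\lambda_m=\alpha^2J^2b,\qquad\lambda_k=\lambda_{k+1}+\alpha^2J^2r_k/m,\qquad\sigma_k=\alpha J\sqrt{v_k(\lambda_{k+1})}\le b^{-1/2}.
\]
Along this path $s$ is of order $1/\alpha$. For fixed $\varepsilon>0$, Proposition~\ref{prop:cavity} and eq.~\eqref{eq:immse} give, uniformly in $k\le(1-\varepsilon)m$,
\[
\alpha\big[I_{k+1}(\lambda_{k+1})-I_k(\lambda_k)\big]=\sigma_k-\tfrac12r_k\sigma_k^2+o(1).
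\]
For the other $k$ the error is $O(1)$, by eq.~\eqref{eq:crude}. We sum over $k$ and let $\varepsilon\to0$:
\begin{equation}\label{eq:sumrule}
\frac{I_m(\lambda_m)}N-\log(\alpha J)=\frac12\log(b+\bar r)+\frac1m\sum_{k<m}\Big(\sigma_k-\frac12r_k\sigma_k^2\Big)+o(1).
\end{equation}
If $r_k=r$ is constant, each summand is at most $1/(2r)$. For a bound in the other direction, choose $r_k=\min(1/\sigma_k,B)$ successively for $k=m-1,\dots,0$. This is possible because $\sigma_k$ depends only on $\lambda_{k+1}$. Each summand is then at least $1/(2r_k)-1/(2B)$, and their average is at least $1/(2\bar r)-1/(2B)$ by convexity. Since $B$ is arbitrary, the left side of eq.~\eqref{eq:sumrule} converges to
\[
\Psi(b)=\min_{r>0}\Big[\frac12\log(b+r)+\frac1{2r}\Big].
\]
The minimizer $r(b)$ solves $r^2=b+r$. Hence $\Psi'(b)=1/(2r(b)^2)$, and $r(b)\to1$, $\Psi(b)\to1/2$ as $b\to0$. The functions $I_m$ are concave, so their derivatives converge too:
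\begin{equation}\label{eq:v}
\alpha J\sqrt{v_m(\alpha^2J^2b)}\longrightarrow1/r(b).
\end{equation}

From now on $s=1/(\alpha J\sqrt b)$, with $b\le1$. The variable $-\log Z_m$ is the sum over $k<m$ of $-\log\PP(y_{k+1}\mid\mathcal F_k,\bx_{k+1})$. Given $\mathcal F_k$, this term has mean $\E[h(p_k)\mid\mathcal F_k]$. Its second moment is at most $C\,\E\sqrt{p_k(1-p_k)}=O(s)$, by eq.~\eqref{eq:crude}. The martingale part of the sum thus has variance $O(N)$. The conditional means are within $o(s)$ of constants in $L^1$ for $k\le(1-\varepsilon)m$, and the others contribute $O(\varepsilon N)$. Therefore
\begin{equation}\label{eq:Z}
\E\big|\log Z_m+N\big(\Psi(b)-\tfrac12\log b\big)\big|=o(N).
\end{equation}

\paragraph{Without the copy ---}
Let $\hat\bw=\bw/|\bw|$, and write $\varrho$ for the conditional and unconditional densities of $\bw_0$. Define
\[
D=\log\frac{Z_m}{\Omega_m}=\log\frac{\varrho(\bw_0\mid X,y_{\le m})}{\varrho(\bw_0)},\qquad D^*=\log\frac{\varrho(\bw_0\mid\hat\bw)}{\varrho(\bw_0)} .
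\]
The labels are functions of $(X,\hat\bw)$, so $\E e^{D-D^*}\le1$ and $\E(D-D^*)_+\le1$.

Given $\bw$, the copy has law $\mathcal N((1-s^2)\bw,s^2(1-s^2)I)$. Given only $\hat\bw$, its $N-1$ transverse components keep this law. They are independent of the longitudinal component, whose density is bounded because that of $|\bw|$ is bounded uniformly in $N$. It follows that
\[
D^*\le(N-1)\log(1/s)+C+\tfrac12(\chi^2_N-\chi^2_{N-1}),
\]
where the two chi-square variables are $N+O(\sqrt N)$ in $L^1$. The positive part of $D-(N-1)\log(1/s)$ therefore has mean $O(\sqrt N)$.

For the mean of $D$ we use eq.~\eqref{eq:immse}, Proposition~\ref{prop:var} and $\log(1/s)\le N$:
\[
\E D=I(\bw;\bw_0)-I(\bw;\bw_0\mid X,y_{\le m})=N\log\frac1s-\int_s^1V_m(s')\frac{ds'}{s'}
\ge(N-1)\log\frac1s-o(N)-CNb^{1/8}.
\]
The two bounds give $\E|D-(N-1)\log(1/s)|\le o(N)+CNb^{1/8}$. We combine this with eq.~\eqref{eq:Z} and let $b\to0$ after $N\to\infty$:
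\begin{equation}\label{eq:fixedm}
\E\big|\log\Omega_m+(N-1)\log(J\sqrt e\,\alpha)\big|=o(N).
\end{equation}

\subsection{The generalization error}

Assume also that $m/K$ stays bounded away from $1$. Without the copy, the predictive probability is $\bar p_m=\E[p_m\mid X,y_{\le m}]$. The two errors on an unseen input are $\E f_G(\bar p_m)$ and $\E f_B(\bar p_m)$.

For concave $f$, the quantity $\E f(\bar p_m)$ is nonincreasing in $m$, by exchangeability and Jensen's inequality. Moreover $\E h(\bar p_m)=\E\log(\Omega_m/\Omega_{m+1})$. Applying eq.~\eqref{eq:fixedm} at $m$ and $\lfloor(1-\varepsilon)m\rfloor$, and letting $\varepsilon\to0$, we get $\alpha\,\E h(\bar p_m)\le1+o(1)$. With the copy, Proposition~\ref{prop:cavity} and eq.~\eqref{eq:v} give
\[
\alpha\,\E f(p_m)\longrightarrow\frac{J_f}{J\,r(b)}\qquad\text{for } f=h,\ f_G,\ f_B .
\]
By Pinsker's inequality, the copy has little effect on the prediction when $b$ is small:
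\[
2\alpha\,\E(p_m-\bar p_m)^2\le\alpha\big[\E h(\bar p_m)-\E h(p_m)\big]\le1-1/r(b)+o(1).
\]
For the Gibbs student, $\E f_G(\bar p_m)-\E f_G(p_m)=2\E(p_m-\bar p_m)^2$. For the Bayes predictor, the difference is the expectation of $|2p_m-1|$ restricted to the event that the two predictions disagree. On this event $|p_m-\frac12|\le|p_m-\bar p_m|$. Splitting at $|p_m-\frac12|=\tau\le\frac14$ gives
\[
0\le\E f_B(\bar p_m)-\E f_B(p_m)\le C\tau\,\E h(p_m)+\frac2\tau\,\E(p_m-\bar p_m)^2 .
\]
We let $N\to\infty$, $b\to0$ and $\tau\to0$ in this order, and obtain
\begin{equation}\label{eq:errm}
\alpha\,\E f_G(\bar p_m)\to\frac{\sqrt2}{\pi J},\qquad\alpha\,\E f_B(\bar p_m)\to\frac1{\pi J}.
\end{equation}

\paragraph{Back to independent examples ---}
Given the number $m$ of distinct pairs among the $P$ inputs, the training set is distributed as the beginning of our list. This number has mean $(1+o(1))M$. Its variance is at most its mean, since it is a sum of negatively correlated indicators. It is therefore within a factor $1\pm N^{-1/4}$ of its mean, outside an event of probability $O(\sqrt N/M)$. On that event the conditional mean of $-\log\Omega$ is at most $-\E\log\Omega_{\min(P,K)}=O(N\log(M/N))$, so the event contributes $o(N)$. Eq.~\eqref{eq:entropy} now follows from eq.~\eqref{eq:fixedm}.

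An error requires the pair of the test input to be unseen, which has probability $(1-1/K)^P=e^{-P/K}+o(1)$. Conditionally on this, the training inputs are uniform on the other $K-1$ pairs and $m$ concentrates as before, with an exceptional probability $o(N/M)$. Pass to a subsequence on which $P/K$ has a limit. If it is finite, eq.~\eqref{eq:errm} gives eq.~\eqref{eq:errors}. If it is infinite, the conditional errors are $O(N/K)$, by monotonicity and eq.~\eqref{eq:errm} at $m=K/2$, and eq.~\eqref{eq:errors} holds again. This proves Theorem~\ref{thm:main}.

\section{From the Perceptron to threshold functions}

Take $N=n+1$ and $P=\infty$. Fixing the first input to $1$, the teacher becomes a Boolean function $F(\bx)=\sgn(w_1+\sum_{i=1}^nw_{i+1}x_i)$ with Gaussian coefficients, and $\Omega$ is the probability of drawing this same function. By~\cite{Xie}, the number of threshold functions of $n$ variables is $T_n=(2+o(1))\binom{2^n-1}{n}$, so that $\log_2T_n=n^2-n\log_2n+n\log_2e+o(n)$.

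\begin{corollary}
The Shannon entropy of $F$ in bits, and in probability the value of $-\log_2\Omega$, are equal to
\[
n^2-n\log_2n+n\log_2(J\sqrt e)+o(n).
\]
For fixed $0<\varepsilon<1$, the smallest family that contains $F$ with probability at least $1-\varepsilon$ has $T_n\,(J/\sqrt e)^{n+o(n)}$ elements.
\end{corollary}

\begin{proof}
The first statement is eq.~\eqref{eq:entropy} with $M=2^n$. It says that, with probability tending to one, $F$ is one of the functions of probability $T_n^{-1}(J/\sqrt e)^{-n+o(n)}$. There are at most $T_n(J/\sqrt e)^{n+o(n)}$ of them, and a family of probability $1-\varepsilon$ must contain that many up to a factor $e^{o(n)}$.
\end{proof}

Since $J/\sqrt e\approx0.44$, a random perceptron almost always computes a function from an exponentially small part of those available to it.

\section{Conclusion}

Together with~\cite{BKMMZ}, Theorem~\ref{thm:main} gives the quenched entropy of the Teacher-Student perceptron with binary inputs from a linear number of examples to the whole hypercube. The replica constants survive even when the training set is no longer random. Some questions remain open.
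\begin{itemize}
\item When $P/K\to\infty$, eq.~\eqref{eq:errors} only says that the errors are $o(N/K)$. Their leading term would follow from eq.~\eqref{eq:errm} at $m=K-1$, which is not proved here.
\item The error terms come with no rate.
\item The proof uses the convexity of the version space, and does not cover networks with hidden layers.
\end{itemize}

\section{Appendix}

Sections~\ref{sec:trees} to~\ref{sec:field} prove Proposition~\ref{prop:cavity}. Proving universality through tree expansions and polynomial approximations of an iterative algorithm is the strategy of~\cite{BLM,WZF,DSL}. The treatment of linearly dependent vertices follows the ideas of~\cite{Odlyzko,BCMN}.

Put $n=\lfloor N/(Bs)\rfloor$, so that $m+n\le K$. We call the $\ba_j$ with $j\le m$ training rows, and those with $m<j\le m+n$ test rows. Row $j$ has the mark $(t_j,e_j)$, where $e_j=\bm1\{j\le m\}$. Passing to a subsequence, we assume $sm/N\to\kappa$ and $V_m(s)/N\to v\in[0,1]$. We have $sn/N\to1/B$ and, for large $N$, $s2^N\ge1$. Define a measure on marks by
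\[
\mu=\frac{dt}{\sqrt{2\pi}}\otimes(\kappa\,\delta_1+B^{-1}\delta_0).
\]
Column $i\le N$ has as mark the $i$-th coordinates of $\bxi$ and of a fixed number of further independent standard Gaussian vectors. These marks are independent of $(X,\bw_0)$.

\subsection{The vertices close to a hyperplane}\label{sec:trees}

Consider a finite bipartite tree with row vertices and column vertices. Each row vertex carries a bounded function of $(t,e)$, integrable in $t$, and each column vertex carries a polynomial of the column mark. Label the row vertices by indices $j\le m+n$ and the column vertices by indices $i\le N$. The \emph{tree sum} is $N^{-1}$ times the sum, over all labellings, of the product of these functions and of one factor $a_{ji}$ per edge.

\begin{lemma}\label{lem:trees}
Every tree sum converges in $L^2$ to a constant. This constant is a sum over the ways of merging rows with rows and columns with columns that produce a tree whose edges all have multiplicity two. Each merged row contributes the $\mu$-integral of the product of its functions, and each merged column the expectation of the product of its polynomials.
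\end{lemma}

\begin{proof}
A fixed number $k$ of distinct rows are distributed as independent uniform vertices conditioned to be pairwise non-parallel, an event of probability $1-O(2^{-N})$. Write their Gram matrix as $I+\Delta$.

\emph{Degenerate rows.} We claim that the event $\|\Delta\|>1/2$ contributes $O(s^ke^{-cN})$ to the mean absolute value of a product of $k$ row functions. If the rows have rank $r$, choose $r$ independent ones. Their Gram determinant is at least $N^{-r}$, since the $\bx_j$ are integer vectors. Their variables $t_j$ thus have a joint density at most $(Cs\sqrt N)^r$. For $r=k$ the claim follows from Hoeffding's inequality.

For $r<k$, some vertex $\sum_l\theta_l\bx_l$ in the span of the chosen rows is parallel to none of them. If all $2^r$ sign patterns appeared among their $N$ columns, we would have $(\sum_l\pm\theta_l)^2=1$ for all signs, and only one $\theta_l$ could be nonzero. So a pattern is missing, which has probability $O(e^{-cN})$. The span contains at most $2^r$ vertices, and the other rows all fall in it with probability $O(2^{-(k-r)N})=O(s^{k-r})$. This proves the claim.

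\emph{Regular rows.} When $\|\Delta\|\le1/2$, the vector $\bm t$ of the $k$ variables $t_j$ has conditional density
\[
\Big(\frac{s}{\sqrt{2\pi(1-s^2)}}\Big)^k\rho_{\bm\tau}(\Delta),\qquad
\rho_{\bm\tau}(\Delta)=\frac{e^{-\bm\tau^T(I+\Delta)^{-1}\bm\tau/2}}{\sqrt{\det(I+\Delta)}},\qquad\bm\tau=\frac{s\,\bm t}{\sqrt{1-s^2}} .
\]
Let $S$ be a set of entries of these rows, of fixed size and seen as a bipartite graph, and let $x_S$ be the product of these entries. With independent uniform signs, put
\[
Y_S(\bm\tau)=N^{|S|/2}\,\E\big[x_S\,\rho_{\bm\tau}(\Delta)\,\bm1\{\|\Delta\|\le1/2\}\big].
\]
We show that $Y_S$ is bounded uniformly in $N$ and $\bm\tau$. We also show that, as $N\to\infty$ and $\bm\tau\to0$, it tends to $1$ if $S$ is empty and to $0$ if $S$ is a nonempty forest.

On $\|\Delta\|\le1/2$, each derivative of $\rho_{\bm\tau}$ is bounded uniformly in $\bm\tau$. Replacing $\rho_{\bm\tau}$ by its Taylor polynomial of degree $|S|$ and dropping the indicator thus changes $Y_S$ by $O(N^{-1/2})$. Consider a monomial of degree $d$ in the entries $\Delta_{jl}=N^{-1}\sum_ix_{ji}x_{li}$, $j\ne l$. Its mean against $x_S$ is $N^{-d}$ times the number of ways of giving a column to each factor so that every sign appears an even number of times. At least $|S|/2$ factors must use columns of $S$, and every other column used must be used at least twice. The mean therefore vanishes for $d<|S|/2$, and is otherwise
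\[
O\big(N^{-d+(d-|S|/2)/2}\big)=O(N^{-|S|/2}).
\]
This proves boundedness, and the case $S=\emptyset$ is immediate. A nonempty forest has a vertex of degree one. Flipping that row or column changes the sign of $x_S$ and preserves the Taylor polynomial of $\rho_0$, so the mean of their product vanishes. The Taylor coefficients are continuous in $\bm\tau$, which gives the limit $0$.

\emph{Power counting.} Expand the $\sigma$-th moment of the tree sum, $\sigma\in\{1,2\}$, according to which labels coincide. Suppose that the merged graph has $k$ rows, $l$ columns, $E$ edges counted with multiplicity and $E'$ distinct edges. Let $S$ be its set of edges of odd multiplicity. Since $s(m+n)=O(N)$, degenerate rows contribute an exponentially small amount, and regular rows contribute
\[
O\big(N^{k+l-\sigma-(E+|S|)/2}\big).
\]
Now $E+|S|\ge2E'$, and $k+l\le E'+\sigma$ because there are at most $\sigma$ components. The exponent is negative unless the graph is a forest with $\sigma$ components and multiplicities at most two. In that case $S$ is a forest, and dominated convergence in $\bm t$ leaves only $S=\emptyset$. The first moment tends to the stated constant and the second to its square.
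\end{proof}

\subsection{Polynomial vectors}\label{sec:poly}

Fix $L\ge1$, and let $A$ be the matrix of the rows with $|t_j|\le L$. Its \emph{Gaussian counterpart} has $\lfloor N\mu(|t|\le L)\rfloor$ rows, independent $\mathcal N(0,1/N)$ entries, and independent row marks drawn from the normalized restriction of $\mu$. The same power counting shows that its tree sums have the limits of Lemma~\ref{lem:trees}.

We define \emph{polynomial vectors} recursively. A column vector is a linear combination of the Gaussian vectors forming the column marks and of vectors $A^T\bm r$, where $\bm r$ is a row vector. A row vector is a coordinatewise polynomial in $t$, $e$ and vectors $A\bphi$, where the $\bphi$ are column vectors. The construction does not depend on $N$.

For the Gaussian counterpart we use state evolution, in the form of Yang's Master Theorem for rectangular matrices~\cite{Yang}, which extends~\cite{BayM}. It states the following for any finite construction. For each column vector $\bphi$ there are constants $\theta_i$ defining
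\[
\bg_{\bphi}=A\bphi-\sum_i\theta_i\bm r_i,
\]
where the $\bm r_i$ are the vectors to which $A^T$ was applied in building $\bphi$. The moments of the measure $N^{-1}\sum_j\delta_{(t_j,e_j,(g_{\bphi,j})_{\bphi})}$ converge to those of the product of $\mu|_{|t|\le L}$ and a centered Gaussian law with covariances $\lim\bphi\cdot\bphi'/N$.

These moments and scalar products are finite combinations of tree sums. By Lemma~\ref{lem:trees}, the same convergence holds in probability for our matrix $A$. The limit is determined by its moments, so the convergence extends to test functions of polynomial growth that are continuous almost everywhere for the limit. By induction, every row vector is a polynomial in $(t,e,\bg)$, and such polynomials are dense in $L^2$ of the limit.

\paragraph{Large singular values ---}
Tree sums do not bound the norm of $A$, so we project out the directions where it could be large. Let
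\[
W=\sum_{j\le m+n}(1+|t_j|)^{-5/4}\ba_j\ba_j^T,\qquad\text{so that}\quad A^TA\preceq(1+L)^{5/4}W .
\]
There is a constant $R$, independent of $L$, such that for every polynomial column vector $\bphi$ and every $k$,
\begin{equation}\label{eq:Wk}
\lim N^{-1}\bphi^TW^k\bphi\le R^k\lim N^{-1}|\bphi|^2 .
\end{equation}
To see this, truncate $W$ to $|t|\le L'$, with $L'\ge L$, and take the Gaussian counterpart at level $L'$. With high probability, its rows with $2^{i-1}\le1+|t|<2^i$ number at most $C2^iN$ and form a matrix of squared norm at most $C2^i$. Hence $\|W\|\le C\sum_i2^{-i/4}=:R$, and eq.~\eqref{eq:Wk} holds for the truncated matrix. We let $L'\to\infty$ in the constants of Lemma~\ref{lem:trees} by dominated convergence.

Let $\Pi$ be the spectral projector of $W$ on $[0,2R]$, and $\Pi^\perp=I-\Pi$. It depends only on $(X,\bw_0)$, and $\|A\Pi\|^2\le2R(1+L)^{5/4}$. For every $k$ we have $2R\,\Pi^\perp\preceq W\Pi^\perp\preceq(2R)^{-k}W^{k+1}$. We apply eq.~\eqref{eq:Wk} to $\bphi$ and to $\bxi$, and let $k\to\infty$:
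\begin{equation}\label{eq:outliers}
|\Pi^\perp\bphi|^2+|A\Pi^\perp\bphi|^2+\bphi^TW\Pi^\perp\bphi=o(N)\ \text{ in probability},\qquad\E\tr(W\Pi^\perp)=o(N).
\end{equation}

\subsection{A smooth approximation of the posterior}

Let $\ell(z)=(1+z)^{-2}$ for $z\ge0$ and $\ell(z)=1-2z$ for $z\le0$. This function is convex, with $|\ell'|\le2$ and $\ell'$ Lipschitz. For $0<\delta\le1$ define
\[
\mathcal H(\bu)=\sum_{j\le m,\ |t_j|\le L}\ell\big(z_j(\bu)/\delta\big),\qquad\nu(d\bu)=Z_\nu^{-1}e^{-\mathcal H(\Pi\bu)}\gamma(d\bu).
\]
We write $\mathcal W_2$ for the quadratic Wasserstein distance.

\begin{lemma}\label{lem:smooth}
We have $\E\int|\bu|^2d\nu=O(N)$ and
\[
\limsup N^{-1}\E\,\mathcal W_2(\pi_m,\nu)^2\le2\kappa\delta+C_\delta L^{-1/4},
\]
where $C_\delta$ does not depend on $L$.
\end{lemma}

\begin{proof}
The potential of $\nu$ is $1$-strongly convex, so $\mathcal W_2(\pi_m,\nu)^2\le2\KL(\pi_m\|\nu)$~\cite{OV}. Here
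\begin{equation}\label{eq:KL}
\KL(\pi_m\|\nu)=\int\mathcal H(\Pi\bu)\,d\pi_m+\log(Z_\nu/Z_m).
\end{equation}
Whether $\bu$ is drawn from $\pi_m$ or from $\nu$, the vector $\Pi^\perp\bu$ is standard Gaussian on the range of $\Pi^\perp$, given $(X,\bw_0)$. By eq.~\eqref{eq:outliers}, $\E|A\Pi^\perp\bu|^2=o(N)$. Since $\ell$ is Lipschitz and $A$ has $O(N)$ rows on average, $\E|\mathcal H(\bu)-\mathcal H(\Pi\bu)|=o(N)$ in both cases.

We have $z_j(\bxi)=|\bw\cdot\ba_j|/s$ and $\int_0^\infty\ell=1$. By the Nishimori identity, the first term of eq.~\eqref{eq:KL} thus has mean at most $ms\delta+o(N)$.

Next, $\KL(\nu\|\gamma)\le-\log Z_\nu\le-\log Z_m+\int\mathcal H(\Pi\bu)d\pi_m$, and $-\E\log Z_m\le2Jms$ by eq.~\eqref{eq:crude}. The entropy inequality $\int|\bu|^2d\nu\le4\KL(\nu\|\gamma)+2N\log2$ then gives $\E\int|\bu|^2d\nu\le CN+o(N)$, with $C$ independent of $L$ and $\delta$.

For the second term of eq.~\eqref{eq:KL} we compare the true law of the labels with a noisy one. Let $\psi(z)=\frac12(1-z)^{-2}$ for $z\le0$, extended by $\psi(z)+\psi(-z)=1$. Then $\tilde\ell=-\log\psi$ satisfies
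\[
\tilde\ell\le\ell,\qquad\tilde\ell(z)\le\log2+2\log(1+|z|).
\]
The numbers $\tilde Z=\int\prod_{j\le m}\psi(z_j(\bu)/\delta)\,d\gamma$ sum to one over all label sequences, whose true conditional law is $Z_m$. Hence $\E\log(\tilde Z/Z_m)\le0$. Applying Jensen's inequality under $\nu$, we get
\[
\E\log\frac{Z_\nu}{Z_m}\le\E\log\frac{Z_\nu}{\tilde Z}\le o(N)+\E\int\sum_{j\le m,\ |t_j|>L}\tilde\ell\big(z_j(\bu)/\delta\big)\,d\nu .
\]
Put $\beta_j=|\ba_j\cdot\bxi|+|\ba_j\cdot\bu|$. If $\beta_j\le|t_j|/2$, then $z_j(\bu)\ge|t_j|/2$ and the summand is at most $4/t_j^2$. Otherwise $|z_j(\bu)|\le3\beta_j$ and $\beta_j\ge1/2$, so it is at most $C_\delta\sqrt{\beta_j}$. In both cases it is at most $C_\delta(1+\beta_j^2)|t_j|^{-3/2}$. The sum is therefore bounded by
\[
C_\delta L^{-1/4}\big(\tr W+\bxi^TW\bxi+\bu^TW\bu\big).
\]
Finally $\E\,\bxi^TW\bxi=\E\tr W\le CN$, and $\int\bu^TW\bu\,d\nu\le2R\int|\bu|^2d\nu+\tr(W\Pi^\perp)$.
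\end{proof}

\subsection{The field on an unseen input}\label{sec:field}

\paragraph{Sampling with polynomials ---}
Start from $\bu_0=0$ and run the discrete Langevin dynamics of $\nu$,
\[
\bu_{i+1}=(1-\eta)\bu_i-\eta\,\Pi A^TG(A\Pi\bu_i)+\sqrt{2\eta}\,\bm\zeta_i,\qquad
G(\bm r)_j=\frac{e_jy_j}{\delta}\,\ell'\Big(\frac{y_j(t_j+r_j)}\delta\Big),
\]
where the Gaussian noises $\bm\zeta_i$ are part of the column marks. The gradient of the potential is Lipschitz with a constant $\Lambda$ independent of $N$. By~\cite[Theorem~1]{DK}, for $\eta\le2/(1+\Lambda)$ the $\mathcal W_2$ distance from the law of $\bu_i$ to $\nu$ is at most
\[
(1-\eta)^i\,\mathcal W_2(\delta_0,\nu)+1.65\,\Lambda\sqrt{\eta N}.
\]
We choose $\delta$, $L$, $\eta$ and $i$ in this order, independently of $N$. By Lemma~\ref{lem:smooth}, the mean squared distance to $\pi_m$ can be made an arbitrarily small multiple of $N$, with $L$ as large as we wish.

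We claim that for fixed $i$ and every $\varepsilon>0$ there is a polynomial column vector $\bphi$ with $\PP(|\bu_i-\bphi|>\varepsilon\sqrt N)\to0$, built by applying $A^T$ only to vectors that vanish on test rows. Suppose $\bphi$ is such a vector for $\bu_i$. Since $y_j=\sgn(t_j+g_{\bxi,j})$, the vector $G(A\bphi)$ is $e$ times a bounded, almost everywhere continuous function of $(t,e,\bg)$. By Section~\ref{sec:poly}, there is a row vector $\bm r$, equal to $e$ times a polynomial, such that $|G(A\bphi)-\bm r|\le\varepsilon\sqrt N$ with high probability. Put $\bphi'=(1-\eta)\bphi-\eta A^T\bm r+\sqrt{2\eta}\,\bm\zeta_i$. As $G$ is Lipschitz and $\|A\Pi\|$ is bounded,
\[
|\bu_{i+1}-\bphi'|\le C\big(|\bu_i-\bphi|+|A\Pi^\perp\bphi|+|G(A\bphi)-\bm r|\big)+|\Pi^\perp A^T\bm r|,
\]
with $C$ independent of $\varepsilon$. Eq.~\eqref{eq:outliers} completes the induction.

Fix $k$, $L_0$ and $\varepsilon$. Run $k$ independent chains, with $L\ge L_0$, and couple each endpoint optimally to $\pi_m$. We obtain conditionally independent posterior samples $\bu^1,\dots,\bu^k$ and polynomial vectors $\bphi^1,\dots,\bphi^k$ such that, for large $N$,
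\begin{equation}\label{eq:couple}
\PP\big(\max_l|\bu^l-\bphi^l|>\varepsilon\sqrt N\big)\le\varepsilon .
\end{equation}

\paragraph{The Gaussian limit ---}
By the Nishimori identity, each $\bu^l$ is standard Gaussian given $(X,\bw_0)$, and
\[
\E\,\bu^l\cdot\bu^{l'}/N\to Q_{ll'}=1-v+v\,\delta_{ll'} .
\]
These overlaps are bounded in $L^2$, while $\bphi^l\cdot\bphi^{l'}/N$ has a deterministic limit. By eq.~\eqref{eq:couple}, this limit is $Q_{ll'}+O(\sqrt\varepsilon)$.

On test rows, $A\bphi^l$ coincides with $\bg_{\bphi^l}$, since all the $\bm r_i$ vanish there. With $\bm d=\bu^l-\bphi^l$ we also have
\[
\sum_{j\le m+n,\ |t_j|\le L_0}(\ba_j\cdot\bm d)^2\le(1+L_0)^{5/4}\big(2R|\bm d|^2+\bm d^TW\Pi^\perp\bm d\big).
\]
The last term is $o(N)$ in probability by eq.~\eqref{eq:outliers}, and the constants do not depend on $\varepsilon$. Letting $\varepsilon\to0$, we conclude that
\[
\frac1{sn}\sum_{j\text{ test},\ |t_j|\le L_0}\delta_{(t_j,\ \ba_j\cdot\bu^1,\dots,\ba_j\cdot\bu^k)}\longrightarrow\bm1_{\{|t|\le L_0\}}\frac{dt}{\sqrt{2\pi}}\otimes\mathcal N(0,Q)
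\]
weakly in probability. The total mass converges in $L^2$ by Lemma~\ref{lem:trees}. Integrals of bounded, almost everywhere continuous functions therefore converge in $L^1$.

Let $p^{(j)}=\pi_m(t_j+\ba_j\cdot\bu>0)$. Integrating $\prod_l\bm1\{t_j+\ba_j\cdot\bu^l>0\}$ and averaging over the samples gives the limit of the sum of the $(p^{(j)})^k$. By the Weierstrass theorem we may replace the power by $f$:
\[
\frac1{sn}\sum_{j\text{ test},\ |t_j|\le L_0}f(p^{(j)})\ \xrightarrow{L^1}\ \int_{-L_0}^{L_0}\E f\Big(\Phi\Big(\frac{t+\sqrt{1-v}\,g}{\sqrt v}\Big)\Big)\frac{dt}{\sqrt{2\pi}},
\]
where $g$ is standard Gaussian. The limit is zero if $v=0$, since $f(0)=f(1)=0$. As $L_0\to\infty$ it tends to $\sqrt v\,J_f$. As in eq.~\eqref{eq:crude}, the rows with $|t_j|>L_0$ contribute at most $C\int_{|t|>L_0}h(\Phi(t))dt$ in $L^1$. Hence $(sn)^{-1}\sum_{j\text{ test}}f(p^{(j)})\to\sqrt v\,J_f$ in $L^1$.

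Given $\mathcal F_m$, every $p^{(j)}$ has the law of $p_m$. Taking conditional expectations proves Proposition~\ref{prop:cavity}. \qed

\subsection{The posterior variance at all scales}

We prove Proposition~\ref{prop:var}. Put $V=V_m(s)$ and
\[
\varepsilon=(sm/N)^{-1/2}\le1,\qquad\theta=s\varepsilon,\qquad q=(1+\theta^2)^{-1},
\]
so that $N/(m\theta)=\varepsilon$. We select the examples close to the teacher's hyperplane with the weights
\[
\chi_j=\sqrt{1+\theta^{-2}}\;e^{-(\bw\cdot\ba_j)^2/(2\theta^2)},
\]
and we define
\[
T=\frac Nm\sum_{j\le m}\chi_j\ba_j\ba_j^T,\qquad\bm d=\frac Nm\sum_{j\le m}\chi_jy_j\ba_j,\qquad\omega=1-q\,\frac{|\bw|^2-N}{2N}.
\]

Under $\pi_m$, the variable $z_j(\bu)$ is nonnegative and log-concave, so its standard deviation is at most its mean~\cite{BP}. Its variance $\ba_j^T\Sigma\ba_j$ is at most one, hence at most the standard deviation. With $\bar\bu$ the posterior mean, this gives
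\[
\ba_j^T\Sigma\ba_j\le z_j(\bar\bu)=|\bw\cdot\ba_j|/s+y_j\ba_j\cdot(\bar\bu-\bxi).
\]
We multiply by $N\chi_j/m$ and sum over $j\le m$, which bounds $\tr(\Sigma T)$. We have $\E[\chi_j|\bw\cdot\ba_j|]\le\theta$, $\E|\bar\bu-\bxi|^2=V$ and $\|\Sigma\|_F^2\le\tr\Sigma$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:Vineq}
\E[\omega\tr\Sigma]\le N\varepsilon+\sqrt V\Big(\sqrt{\E|\bm d|^2}+\sqrt{\E\|T-\omega I\|_F^2}\Big).
\end{equation}

The remaining terms are Gaussian integrals. For one row,
\[
\E\chi_j=1,\qquad\E\chi_j^2\le2/\theta,\qquad\E[\chi_j\omega]=\E\omega^2=1+\frac{q^2}{2N}.
\]
For two distinct rows with $\Delta=\ba_j\cdot\ba_l$, the weight $\chi_j\chi_l$ has conditional mean $(1-q^2\Delta^2)^{-1/2}$. Under this weight the two fields are Gaussian, with correlation $\theta^2\Delta/(\theta^2+1-\Delta^2)$. By the arcsine formula, the correlation of their signs is no larger in absolute value. The variable $\Delta$ is an average of $N$ random signs conditioned on $|\Delta|<1$. Thus $1-\Delta^2\ge1/N$, and $|\Delta|>1/2$ has exponentially small probability. Separating diagonal and off-diagonal terms, we find
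\begin{align*}
\E|\bm d|^2&\le2N\varepsilon+N^2\theta^2\,\E\big[\Delta^2(1-\Delta^2)^{-3/2}\big]\le CN\varepsilon,\\
\E\|T\|_F^2&\le2N\varepsilon+N^2\,\E\big[\Delta^2(1-q^2\Delta^2)^{-1/2}\big]=2N\varepsilon+N+\tfrac32q^2+O(1/N).
\end{align*}
Since $\E[\omega\tr T]=N\E\omega^2=N+q^2/2$, it follows that
\[
\E\|T-\omega I\|_F^2\le q^2+2N\varepsilon+O(1/N).
\]

Finally, $\tr\Sigma\le N$ and the concentration of $|\bw|^2$ give $\E[\omega\tr\Sigma]\ge(1-N^{-1/4})V-o(1)$. As $q\le1$, eq.~\eqref{eq:Vineq} becomes
\[
(1-o(1))V\le o(1)+N\varepsilon+\sqrt V\big(1+o(1)+C\sqrt{N\varepsilon}\big).
\]
Hence $\sqrt V\le1+o(1)+C\sqrt{N\varepsilon}$, and $V\le1+o(1)+CN\sqrt\varepsilon$. \qed

\end{document}
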